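\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\Leb}{\textnormal{Leb}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\sign}{\textnormal{sign}}
\newcommand{\err}{\textnormal{err}_\mu}
\newcommand{\HS}{\textnormal{HS}}
\newcommand{\Ch}{\widehat{C}_n}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Acal}{\mathcal{A}}

\title{Distribution-free inference for regression:\\ the optimal length at every distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
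\maketitle

\begin{abstract}
How short can a confidence interval for $\E[Y|X]$ be at a given distribution, if it must be valid for all distributions with a bounded response? Lee and Barber gave a lower bound in terms of the conditional variance and the effective support size of $X$, and matched its rate for nearly uniform features. We strengthen their bound and give a corresponding upper bound for every distribution and sample size. A feature value of probability $p$ behaves as though it had been observed $\max\{1,n\sqrt p\}$ times. Up to constants and an arbitrarily small change of level, the optimal length at coverage $1-\alpha$ is $1/n$ plus the upper $\alpha$-quantile, over $X$, of the expected error of a sample mean of that size. This gives a necessary and sufficient condition for vanishing length. When the conditional variance is bounded below, a second formula gives the optimal length with no change of level, up to a logarithmic factor. An example shows that this formula does lose a power of the logarithm.
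\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_{n+1},Y_{n+1})$ be i.i.d.\ from a distribution $P$ on $\R^d\times[0,1]$, where $n\geq2$. Having seen the first $n$ pairs, we want an interval for the regression function $\mu_P(x)=\E_P[Y|X=x]$ at the point $X_{n+1}$. Without smoothness assumptions, variation in $\mu_P$ can be told apart from noise only at feature values that occur more than once. The achievable precision therefore depends both on the point masses of the marginal $P_X$ and on the noise. This paper determines the form of that dependence.

\subsection{Our contributions}
We use the notion of validity studied by \citet{LB}. Throughout, $\alpha\in(0,1)$.

\begin{definition}\label{def:valid}
A possibly randomized algorithm $\Ch$, which returns a measurable and possibly empty subset of $\R$, is \emph{valid at level $\alpha$} if $\PP_Q\{\mu_Q(X_{n+1})\in\Ch(X_{n+1})\}\geq1-\alpha$ for every distribution $Q$ on $\R^d\times[0,1]$.
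\end{definition}

Our object of study is the optimal length at $P$,
\[L_{n,\alpha}(P)=\inf\big\{\E_P[\Leb(\Ch(X_{n+1}))]:\ \Ch\text{ is valid at level }\alpha\big\}.\]
Let $M_\gamma$ be the least number of points carrying $P_X$-probability at least $1-\gamma$, and let $\sigma^2_{P,\beta}$ be the $\beta$-quantile of $\sigma_P^2(X)=\Var_P(Y|X)$. The main theorem of \citet{LB} states that, for $\gamma>\alpha+\beta$,
\begin{equation}\label{eq:LB}
L_{n,\alpha}(P)\geq\tfrac13(\gamma-\alpha-\beta)^{3/2}\,\sigma^2_{P,\beta}\,\min\big\{M_\gamma^{1/4}/n^{1/2},\,1\big\}.
\end{equation}
They also attain length $O(M^{1/4}/n^{1/2})$ when $P_X$ is nearly uniform on $M$ points, and they ask for constructions that match the lower bound in more settings.

In general \eqref{eq:LB} cannot be matched, because $P_X$ and the conditional variance do not determine the order of $L_{n,\alpha}(P)$. We introduce a \emph{local width} $\omega_P(x)$, with upper $\gamma$-quantile $\omega_{P,\gamma}$, and prove that for \emph{every} $P$ and $n$,
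\begin{equation}\label{eq:main}
\omega_{P,\gamma_+}+\frac1n\ \lesssim\ L_{n,\alpha}(P)\ \lesssim\ \omega_{P,\gamma_-}+\frac1n
\qquad\text{whenever }0<\gamma_-<\alpha<\gamma_+\leq1.
\end{equation}
The constants depend only on the three levels. The lower bound (Theorem~\ref{thm:lower}) implies \eqref{eq:LB} and can exceed it by a power of $n$. The upper bound (Theorems~\ref{thm:valid} and~\ref{thm:length}) comes from an explicit algorithm. Together they identify exactly the sequences of distributions along which the length can vanish (Corollary~\ref{cor:vanish}).

We then turn to the gap between $\gamma_-$ and $\gamma_+$, and to the dependence on $\alpha$. If the conditional variance is bounded below, Theorem~\ref{thm:level} describes $L_{n,\alpha}(P)$ for every $P_X$, uniformly in $\alpha\leq1/2$. The loss is a constant if the level is changed by a fixed factor, and $O(\log n)$ if it is not changed at all.

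\subsection{Additional related work}
For nonatomic $P_X$, the impossibility of vanishing length goes back to \citet{VGS,Barber,GPR}; see also \citet{MC} for medians and \citet[Section 11.4]{ABB} for an overview. For nonatomic features and a binary response, \citet{Barber} obtains sharp constants, which we do not pursue. For general $P_X$, we know of no earlier improvement on \eqref{eq:LB}.

Our results parallel the instance-optimal theory of identity testing \citep{VV,BW,CC}, where the two bounds are also often stated at slightly different truncation levels. \citet{BCG} express that theory through an interpolation between $\ell_1$ and $\ell_2$. Our local width is a quantity of the same kind: it is a rescaling of the $K$-function of \citet{Klass}.

Several of our tools are borrowed. Like \citet{LB}, we perturb $P$ with random signs \citep[see][]{IS} and integrate coverage probabilities to bound length \citep{Pratt}. Statistics based on repeated values appear in \citet{Chan} and \citet{LB}. Calibrating a quadratic statistic by estimating the size of the covariance operator appears in \citet{BF}. Our rule for discarding difficult feature values is a form of randomized conformal prediction \citep{VGS}.

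\section{Main results: lower bound}

Write $p(x)=P_X(\{x\})$, $k(x)=n\sqrt{p(x)}$ and $\xi=Y-\mu_P(X)$. The \emph{local width} $\omega_P(x)$ is the solution $\omega\geq0$ of
\begin{equation}\label{eq:omega}
\omega=\E_P\Big[\min\Big\{|\xi|,\ \frac{\xi^2}{k(x)\,\omega}\Big\}\ \Big|\ X=x\Big],
\end{equation}
where the minimum is read as $|\xi|$ if the denominator is zero. The right side is continuous and nonincreasing in $\omega$, so there is exactly one solution. We suppress its dependence on $n$. For $\gamma\in(0,1]$, let
\[\omega_{P,\gamma}=\max\{t\geq0:\ \PP_P\{\omega_P(X)\geq t\}\geq\gamma\}.\]

To interpret \eqref{eq:omega}, suppose $k(x)$ is a positive integer. \citet{Klass} shows that $\omega_P(x)$ is then within universal constants of $\E|\bar Y-\mu_P(x)|$, where $\bar Y$ averages $k(x)$ independent responses at $x$. Our proofs do not use this fact. Since $|\xi|\leq1$, the definition also gives directly
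\begin{equation}\label{eq:compare}
\min\Big\{\sigma_P^2(x),\frac{\sigma_P(x)}{\sqrt{k(x)}}\Big\}\leq\omega_P(x)\leq\min\Big\{\E_P\big[|\xi|\,\big|\,X=x\big],\frac{\sigma_P(x)}{\sqrt{k(x)}}\Big\}.
\end{equation}

\begin{theorem}\label{thm:lower}
For every $P$ and every $\gamma\in(\alpha,1]$, with $\zeta=\gamma-\alpha$,
\[L_{n,\alpha}(P)\geq\max\Big\{\frac25\zeta^{5/4},\ \frac{\zeta}{6\log(8/\zeta)}\Big\}\cdot\omega_{P,\gamma}
\qquad\text{and}\qquad L_{n,\alpha}(P)\geq\frac{(1-\alpha)^2}{4n}.\]
\end{theorem}

The dependence on $\zeta$ is optimal up to the logarithm. Indeed, if $X$ is nonatomic and $Y$ is an independent fair coin, then $\omega_{P,1}=1/2$, while a random choice between $[0,1]$ and $\emptyset$ has length $1-\alpha$.

\subsection{Special cases}

\paragraph{Effective support size}
The points with $p(x)>1/M_\gamma$ have total mass at most $1-\gamma$, also when $M_\gamma=\infty$. So with probability at least $\gamma-\beta$, both $p(X)\leq1/M_\gamma$ and $\sigma_P^2(X)\geq\sigma^2_{P,\beta}$. By \eqref{eq:compare} and Theorem~\ref{thm:lower},
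\[L_{n,\alpha}(P)\geq\tfrac25(\gamma-\alpha-\beta)^{5/4}\min\big\{\sigma_{P,\beta}\,M_\gamma^{1/4}/n^{1/2},\ \sigma^2_{P,\beta}\big\}.\]
This implies \eqref{eq:LB}, and the vanishing term now carries the standard deviation in place of the variance.

\paragraph{Binary response}
For binary $Y$, the two sides of \eqref{eq:compare} differ by a factor of at most two. If $P_X$ is uniform on $M$ points and $\mu_P\equiv a\leq1/2$, then \eqref{eq:main} gives, for fixed $\alpha$,
\[L_{n,\alpha}(P)\asymp\min\big\{a,\ \sqrt a\,M^{1/4}/n^{1/2}\big\}+1/n.\]
For $M=n$ and $a=n^{-1/2}$ this is $n^{-1/2}$. The lower and upper bounds of \citet{LB} are $n^{-3/4}$ and $n^{-1/4}$.

\paragraph{Nonatomic features}
Here $\omega_P(x)$ is the conditional mean absolute deviation. For fixed $\alpha$, a binary response with conditional variance $\sigma^2$ has optimal length of order $\sigma^2+1/n$. A response equal to $\frac12\pm\sigma$, with an independent random sign, has the same conditional variance but optimal length of order $\sigma+1/n$.

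\subsection{Adding knowledge of $P_X$}
Every alternative distribution in our lower bounds has marginal $P_X$, while our algorithms are valid for all marginals. Thus \eqref{eq:main}, and Theorem~\ref{thm:level} below, hold whether or not $P_X$ is known.

\section{Main results: upper bound}\label{sec:upper}

The algorithm takes a parameter $\gamma\in[0,\alpha)$, with $\zeta=\alpha-\gamma$, and three inputs chosen independently of the data:
\begin{enumerate}
\item A guess $\mu:\R^d\to[0,1]$ for the regression function.
\item A guess $\pi:\R^d\to[0,1]$ for the point masses, with $\sum_x\pi(x)\leq1$.
\item A target width $W>0$, and a set $G\subseteq\R^d$ on which we aim to achieve it.
\end{enumerate}
As in \citet{LB}, the inputs affect only the length, not the validity.

We need one subroutine. Suppose the $n+1$ data points carry i.i.d.\ flags $I_i\in\{0,1\}$. At a flagged test point, the \emph{discard rule at level $\gamma'$} returns $\emptyset$ with probability $\min\{1,\gamma'(n+1)/(1+\sum_{i\leq n}I_i)\}$, and returns $[0,1]$ otherwise.

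\begin{itemize}
\item {\bf Step 1: split the residuals.} Let $b(x)=nW\sqrt{\pi(x)}$ and $r_i=(Y_i-\mu(X_i))\One{X_i\in G}$. Define a clipped part and an excess,
\[u_i=\sign(r_i)\min\{1,|r_i|/b(X_i)\},\qquad f_i=(|r_i|-b(X_i))_+,\]
with $u_i=0$ if $b(X_i)=0$.
\item {\bf Step 2: bound the error in each part.} Compute
\[Z=\sum_{1\leq i\neq j\leq n}\One{X_i=X_j}\,(u_iu_j+u_i^2u_j^2),\qquad
\widehat\Delta=\frac4\zeta\Big[258\,W\big(1+\sqrt{Z_+}\big)+\frac{1+\sum_{i\leq n}f_i}{n+1}\Big].\]
The terms $u_iu_j$ detect bias in $\mu$. The terms $u_i^2u_j^2$ detect noise large enough to hide such a bias.
\item {\bf Step 3: report the interval.} For $x\in G$, return $[\mu(x)-\widehat\Delta,\mu(x)+\widehat\Delta]\cap[0,1]$. For $x\notin G$, apply the discard rule at level $\gamma+\zeta/2$, with $I_i=\One{X_i\notin G}$.
\end{itemize}

\begin{theorem}\label{thm:valid}
For any inputs, this algorithm is valid at level $\alpha$.
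\end{theorem}

From now on $c,C$ are positive constants, universal unless stated otherwise, whose values may change between appearances.

\begin{theorem}\label{thm:length}
Suppose that $P_X(G)\geq1-\gamma$ and $\E_P[(\mu_P(X)-\mu(X))^2]\leq\err^2$. Suppose also that, for some $\eta\geq1$, $p(x)\leq\eta\pi(x)$ whenever $\pi(x)>0$, and that
\begin{equation}\label{eq:cond}
\E_P\big[\min\{|\xi|,\xi^2/b(x)\}\,\big|\,X=x\big]\leq W\quad\text{for all }x\in G.
\end{equation}
Then
\[\E_P[\Leb(\Ch(X_{n+1}))]\leq\frac{C\sqrt\eta}{\alpha-\gamma}\Big(W+\err+\frac1n\Big).\]
In particular, $L_{n,\alpha}(P)\leq C(\omega_{P,\gamma}+1/n)/(\alpha-\gamma)$ for every $P$ and every $\gamma\in(0,\alpha)$.
\end{theorem}

Theorems~\ref{thm:lower}--\ref{thm:length} prove \eqref{eq:main}. For the question of vanishing length, they leave no gap in the level.

\begin{corollary}\label{cor:vanish}
Fix $\alpha$, and let $P_n$ be any sequence of distributions. Then $L_{n,\alpha}(P_n)\to0$ if and only if
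$\limsup_n\PP_{P_n}\{\omega_{P_n}(X)>\eps\}\leq\alpha$ for every $\eps>0$.
\end{corollary}
\begin{proof}
The condition says that $\omega_{P_n,\gamma}\to0$ for every $\gamma>\alpha$, so it is necessary by Theorem~\ref{thm:lower}. If it holds, Theorem~\ref{thm:length} gives $L_{n,\alpha'}(P_n)\to0$ for every $\alpha'\in(\alpha,1)$. Returning $[0,1]$ with probability $1-\alpha/\alpha'$ shows that $L_{n,\alpha}\leq L_{n,\alpha'}+1-\alpha/\alpha'$. Now let $\alpha'\downarrow\alpha$.
\end{proof}

\section{Main results: the role of the coverage level}

The bounds \eqref{eq:main} do not determine the rate if $\alpha\to0$, or if $\omega_{P,\gamma}$ jumps at $\gamma=\alpha$. To handle these cases we let the width vary with $x$. For measurable $w:\R^d\to[0,1]$, define
\[\Gamma(w)=\max\Big\{\sup_xw(x),\ \Big(\sum_xw(x)^2\big(e^{np(x)w(x)^2}-1\big)^2\Big)^{1/2}\Big\},\]
and let
\[\Lambda_{n,\alpha}=\Lambda_{n,\alpha}(P_X)=\sup_w\big\{\E_P[w(X)]-\alpha\,\Gamma(w)\big\}.\]
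The constant function $w=1/(2\sqrt n)$ has $\Gamma(w)=1/(2\sqrt n)$, so
\begin{equation}\label{eq:range}
(1-\alpha)/(2\sqrt n)\leq\Lambda_{n,\alpha}\leq1.
\end{equation}

\begin{theorem}\label{thm:level}
For every $P$, we have $L_{n,\alpha}(P)\leq C\Lambda_{n,\alpha}/(1-\alpha)$. If $\sigma_P^2(X)\geq\sigma^2>0$ almost surely, then for every $\eps\in(0,1]$,
\[L_{n,\alpha}(P)\geq c\sigma^2\max\Big\{\frac{\Lambda_{n,(1+\eps)\alpha}}{\log(e/\eps)},\ \frac{\Lambda_{n,\alpha}}{\log(e/\Lambda_{n,\alpha})}\Big\}.\]
\end{theorem}

For uniform features, this gives the joint dependence on $M$, $n$ and $\alpha$.

\begin{corollary}\label{cor:uniform}
If $P_X$ is uniform on $M$ points, $\sigma_P^2(X)\geq\sigma^2$ and $\alpha\leq1/2$, then
\[c\sigma^2v_\alpha\leq L_{n,\alpha}(P)\leq Cv_\alpha,\qquad\text{where}\quad v_\alpha=\min\Big\{1,\sqrt{\frac Mn\log\Big(1+\frac1{\alpha\sqrt M}\Big)}\Big\}.\]
\end{corollary}
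\begin{proof}
By Cauchy--Schwarz, $\Gamma(w)\geq\sqrt M\,\E_P[w(X)(e^{nw(X)^2/M}-1)]$, which gives $\Lambda_{n,\alpha}\leq v_\alpha$. The constant function $w=v_{2\alpha}$ has $\Gamma(w)\leq v_{2\alpha}/(2\alpha)$, so $\Lambda_{n,3\alpha/2}\geq v_{2\alpha}/4\geq v_\alpha/6$. Apply Theorem~\ref{thm:level} with $\eps=1/2$.
\end{proof}

It is natural to conjecture that $L_{n,\alpha}(P)\asymp\Lambda_{n,\alpha}$ whenever the variance is bounded below. This is false.

\begin{proposition}\label{prop:critical}
Fix $\alpha$. Let $P_X$ have a nonatomic part of mass exactly $\alpha$, with the remaining mass spread equally over $\lceil n^{4/5}\rceil$ points. Let $Y$ be an independent fair coin. Then, with constants depending on $\alpha$,
\[\Lambda_{n,\alpha}\asymp n^{-1/5}\qquad\text{and}\qquad L_{n,\alpha}(P)\asymp n^{-1/5}(\log n)^{-1/6}.\]
\end{proposition}

In this example $\omega_P(X)$ takes only two values, of orders $1$ and $n^{-3/10}$. Hence the two quantiles in \eqref{eq:main} cannot be replaced by a single one.

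\section{Discussion}

The rate $M^{1/4}/n^{1/2}$ of \citet{LB} is the standard error of an average of $n/\sqrt M$ responses. Our results show that this reading applies to each feature value separately, and to any noise distribution. The effective sample size $n\sqrt{p(x)}$ can far exceed the expected count $np(x)$, because marginal coverage lets us pool evidence about the accuracy of $\mu$ across feature values.

Our upper bounds on $L_{n,\alpha}(P)$ use inputs tuned to $P$. This is what is needed to show that the lower bounds cannot be improved, but it does not address how to learn the inputs, and the constants are too large for practical use. We also fall short of a formula that is accurate to a constant factor, at the exact level $\alpha$, for every $P$. Theorem~\ref{thm:level} comes within a logarithm when the variance is bounded below, and Proposition~\ref{prop:critical} shows that an exact formula would have to produce fractional powers of $\log n$.

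\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The lemmas stated in the appendices are proved in Appendix~\ref{app:lemmas}. Our lower bounds share the following setup. Partition $\R^d$ into cells $\Xcal_m$ with masses $p_m=P_X(\Xcal_m)$. Each atom is its own cell, and the remainder is split into finitely many cells of mass at most $1/n^2$. Let $h(x,y)$ satisfy $|h|\leq1$ and $\E_P[h|X]=0$. For a sequence $\theta=(\theta_m)$ in $[-1,1]$, let $P_\theta$ have density $1+\theta_mh$ with respect to $P$ on $\Xcal_m\times[0,1]$. Then $P_\theta$ has marginal $P_X$, and
\[\mu_{P_\theta}(x)=\mu_P(x)+\theta_m\E_P[h\xi|X=x]\quad\text{for }x\in\Xcal_m.\]
When the $\theta_m$ are independent random variables, let $R$ be the density of the mixture $\E_\theta P_\theta^n$ with respect to $P^n$.

\begin{lemma}\label{lem:moment}
Let $q\geq2$ be an integer, let $\theta^1,\dots,\theta^q$ be independent copies of $\theta$, and put
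\[D_m=n\int_{\Xcal_m\times[0,1]}\Big(\prod_{j=1}^q(1+\theta_m^jh)-1\Big)\,dP.\]
Then $\E_P[R^q]\leq\prod_m\E[e^{D_m}]$. If $\E\theta_m=0$, then $\E D_m=0$. If $\sum_j|\theta^j_m|\leq1$, then
\[|D_m|\leq n\,\E_P[h^2\One{X\in\Xcal_m}]\sum_{j\neq j'}|\theta_m^j\theta_m^{j'}|.\]
\end{lemma}

Let $u=\sign(\xi)\min\{1,|\xi|/(k(X)\omega_P(X))\}$, read as $\sign(\xi)$ if the denominator is zero. Take $h=(u-\E_P[u|X])/2$. By \eqref{eq:omega}, $\E_P[h\xi|X]=\omega_P(X)/2$.

At an atom $x$ we have $\E_P[h^2|X=x]\leq1/(4k(x))$. This follows from $u^2\leq u\xi/(k\omega_P)$ if $\omega_P(x)>0$, and from $h=0$ otherwise. On the other cells, $\E_P[h^2|X]\leq1/4$ and $np_m\leq\sqrt{p_m}$. So for every cell,
\[n\,\E_P[h^2\One{X\in\Xcal_m}]\leq\sqrt{p_m}/4.\]
Let $\theta_m=\pm t$ with independent fair signs. If $t\leq1/q$, then $|D_m|\leq\sqrt{p_m}/4$. If $q=2$, the definition of $D_m$ gives $|D_m|\leq t^2\sqrt{p_m}/4$ for all $t\leq1$. By Hoeffding's lemma and Lemma~\ref{lem:moment},
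\begin{equation}\label{eq:moments}
\E_P[R^q]\leq e^{1/32}\ \text{ for }t\leq1/q,\qquad\E_P[R^2]\leq e^{t^4/32}\leq1+t^4/25\ \text{ for }t\leq1.
\end{equation}

Fix a valid $\Ch$. Let $A_t$ be the event that $\omega_P(X_{n+1})\geq\omega_{P,\gamma}$ and that $\Ch(X_{n+1})$ contains at least one of the points $\mu_P(X_{n+1})\pm t\omega_P(X_{n+1})/2$. Validity under each $P_\theta$ gives $\E_P[R\mathbf 1_{A_t}]\geq\gamma-\alpha=\zeta$. A change of variables gives
\begin{equation}\label{eq:pratt}
\E_P[\Leb(\Ch(X_{n+1}))]\geq\frac{\omega_{P,\gamma}}2\int_0^1\PP_P(A_t)\,dt.
\end{equation}
By \eqref{eq:moments} and Cauchy--Schwarz, $\zeta\leq\PP_P(A_t)+\frac15t^2\PP_P(A_t)^{1/2}$. Hence $\PP_P(A_t)\geq4\zeta/5$ for $t\leq\zeta^{1/4}$.

Next take $q=1+\lceil\log(1/\zeta)+1/32\rceil\leq\log(8/\zeta)$. For $t\leq1/q$, H\"older's inequality gives $\zeta^q\leq e^{1/32}\PP_P(A_t)^{q-1}$, so $\PP_P(A_t)\geq\zeta/e$. Substituting each of these two estimates into \eqref{eq:pratt} proves the first claim.

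For the second claim, let $y^*(x)\in\{0,1\}$ be an endpoint farthest from $\mu_P(x)$. Replacing $Y$ by $y^*(X)$ with probability $t$ changes the law of the sample by at most $nt$ in total variation. It changes the regression function to $\mu_t=\mu_P+t(y^*-\mu_P)$. Thus $\PP_P\{\mu_t(X_{n+1})\in\Ch(X_{n+1})\}\geq1-\alpha-nt$. Since $|y^*-\mu_P|\geq1/2$, the expected length is at least $\frac12\int_0^1(1-\alpha-nt)_+\,dt=(1-\alpha)^2/(4n)$.\qed

\section{Proof of Theorem~\ref{thm:valid}}

We use two lemmas, one for the statistic $Z$ and one for the discard rule.

\begin{lemma}\label{lem:U}
Let $V,V_1,\dots,V_n$ be i.i.d.\ in the unit ball of a separable Hilbert space, with $n\geq2$. Put $\Sigma=\E[V\otimes V]$ and
\[S=n\big(\|\E V\|^2+\|\Sigma\|_{\HS}^2\big)^{1/2},\qquad Z=\sum_{i\neq j}\big(\langle V_i,V_j\rangle+\langle V_i,V_j\rangle^2\big),\qquad\widehat S=1+\sqrt{Z_+},\]
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Then $\E[\widehat S]\leq S+3$ and $\E[S/\widehat S]\leq258$.
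\end{lemma}

\begin{lemma}\label{lem:discard}
For the discard rule at level $\gamma'$, the probability that the test point is flagged and receives $\emptyset$ is at most $\gamma'$. If $\E I_1\leq\gamma'$, the probability that it is flagged and receives $[0,1]$ is at most $\min\{n^{-1/2},\,1/(16n(\gamma'-\E I_1))\}$.
\end{lemma}

Let the data come from $Q$, and let $u,f$ denote the quantities of Step~1 for a generic pair $(X,Y)$. Apply Lemma~\ref{lem:U} with $V=u\,e_X$, where $(e_x)$ is the standard basis of $\ell^2(\{x:\pi(x)>0\})$ and $V=0$ if $\pi(X)=0$. The statistic $Z$ is then the one in Step~2.

Put $\delta(x)=(\mu_Q(x)-\mu(x))\One{x\in G}$. Since $|r_i-b(X_i)u_i|=f_i$, Cauchy--Schwarz gives
\[\E_Q|\delta(X)|\leq nW\sum_x\sqrt{\pi(x)}\,\big|\E_Q[u\One{X=x}]\big|+\E_Qf\leq WS+\E_Qf.\]
Because $0\leq f\leq1$, independence and symmetry give (with $0/0=0$)
\[\E_Q\Big[\frac{(n+1)\E_Qf}{1+\sum_{i\leq n}f_i}\Big]\leq\E_Q\Big[\frac{(n+1)f_{n+1}}{\sum_{i\leq n+1}f_i}\Big]\leq1.\]
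Markov's inequality, applied conditionally on the training data, and Lemma~\ref{lem:U} now yield
\[\PP_Q\{|\delta(X_{n+1})|>\widehat\Delta\}\leq\E_Q\Big[\frac{WS+\E_Qf}{\widehat\Delta}\Big]\leq\frac\zeta4+\frac\zeta4.\]
By Lemma~\ref{lem:discard}, test points outside $G$ add at most $\gamma+\zeta/2$ to the miscoverage. The total is at most $\alpha$.\qed

\section{Proof of Theorem~\ref{thm:length}}

Keep the notation above, with $Q=P$. Fix $x\in G$ with $\pi(x)>0$, write $b=b(x)$, and let $u^0=\sign(\xi)\min\{1,|\xi|/b\}$. Both $|\xi-bu^0|$ and $b(u^0)^2$ are at most $\min\{|\xi|,\xi^2/b\}$. Since $\xi$ is conditionally centered, \eqref{eq:cond} bounds both $|\E_P[u^0|X=x]|$ and $\E_P[(u^0)^2|X=x]$ by $W/b$.

Clipping is Lipschitz, so $|u-u^0|\leq|\delta(x)|/b$. Therefore $|\E_P[u|X=x]|$ and $\E_P[u^2|X=x]$ are at most $(W+2|\delta(x)|)/b$. The operator $\Sigma$ is diagonal, and we obtain
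\[W^2S^2\leq2\sum_{x\in G:\,\pi(x)>0}\frac{p(x)^2}{\pi(x)}(W+2|\delta(x)|)^2\leq2\eta\,(W+2\,\err)^2.\]
On all of $G$ we have $f\leq(|\xi|-b(X))_++|\delta(X)|$, so $\E_Pf\leq W+\err$ by \eqref{eq:cond}. Lemma~\ref{lem:U} gives $\E_P\widehat\Delta\leq C\sqrt\eta\,(W+\err+1/n)/\zeta$. By Lemma~\ref{lem:discard}, test points outside $G$ add at most $1/(8n\zeta)$ to the expected length. This proves the first claim.

For the second, choose $\mu=\mu_P$, $\pi=p$, $W=\omega_{P,\gamma}+1/n$ and $G=\{x:\omega_P(x)\leq W\}$. Then $P_X(G)\geq1-\gamma$. Condition \eqref{eq:cond} holds because the right side of \eqref{eq:omega} is nonincreasing in $\omega$.\qed

\section{Proof of Theorem~\ref{thm:level}}

\subsection{Lower bound}
Use the setup of Appendix~\ref{app:lower} with $h=\sigma^2\xi/\sigma_P^2(X)$, so that $\E_P[h\xi|X]=\sigma^2$. Write $R_{m,t}$ for the mixture density when $\theta_m$ is held fixed at $t$.

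\begin{lemma}\label{lem:sparse}
Let $\rho\in(0,1]$, $s>0$, $w_m\in[0,1]$ and $B_m\geq1$ satisfy $B_mw_m\leq s$. Let $\theta_m$ be uniform on $[-\rho w_m,\rho w_m]$ with probability $B_mw_m/s$, and zero otherwise. If $K>0$ and $\E_P\min\{B_mR_{m,t},K\}\geq1-\eps'$ for all $m$ and all $|t|\leq\rho w_m$, then
\[L_{n,\alpha}(P)\geq\frac{2\rho\sigma^2}K\Big[(1-\eps')\sum_mp_mw_m-\alpha s\Big].\]
\end{lemma}

Fix $w$ with $s=\Gamma(w)\in(0,\infty)$, and fix an integer $q\geq2$. Let $w_m$ be the $P_X$-average of $w$ on $\Xcal_m$ (zero if $p_m=0$), and put $a_m=w_m/s\leq1$ and $z_m=np_mw_m^2$. The atoms contribute at most $1$ to $\sum_ma_m^2(e^{z_m}-1)^2$. The other cells have $z_m\leq\sqrt{p_m}$, so they contribute at most $(e-1)^2<3$.

Set $\rho=1/(2q)$. Let $B_m=1$ if $z_m<21$, and $B_m=e^{z_m/4}$ otherwise. In the second case the cell is an atom, so $a_mB_m\leq a_m(e^{z_m}-1)\leq1$. Draw $\theta$ as in Lemma~\ref{lem:sparse}, and let $J_m\sim\textnormal{Binom}(q,a_mB_m)$ count the nonzero copies $\theta^j_m$. Lemma~\ref{lem:moment} gives
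\[|D_m|\leq\rho^2z_mJ_m(J_m-1)\leq z_m/4,\qquad \E D_m^2\leq\rho^4z_m^2q^2\,\E[J_m(J_m-1)]\leq a_m^2B_m^2z_m^2/16.\]
Using $\E D_m=0$ and $ze^{z/2}\leq e^z-1$, we get
\[\E e^{D_m}\leq1+\tfrac12e^{z_m/4}\E D_m^2\leq1+a_m^2(e^{z_m}-1)^2/32.\]
If $\theta_m$ is held fixed at $t$ with $|t|\leq\rho w_m$, we still have $|D_m|\leq z_m/4$, and $D_m=0$ when $t=0$. Hence
\[\E_P[R_{m,0}^q]\leq e^{1/8},\qquad\E_P[R_{m,t}^q]\leq e^{1/8+z_m/4}.\]

We now check the hypothesis of Lemma~\ref{lem:sparse} with $K=e^7$ and $\eps'=e^{1-q}$. If $z_m<21$, then $\E_P(R_{m,t}-K)_+\leq e^6K^{1-q}\leq e^{1-q}$. This suffices because $\E_PR_{m,t}=1$.

If $z_m\geq21$, factor $R_{m,t}=R_{m,0}\,T$, where $T=\prod_{i\leq n:\,X_i\in\Xcal_m}(1+th(X_i,Y_i))$. Chebyshev's inequality gives $\PP_P\{R_{m,0}\leq1/4\}\leq\frac{16}9(e^{1/8}-1)<1/4$. Since $1/(1+y)\leq1-y+\frac43y^2$ for $|y|\leq1/4$, we have $\E_P[1/T]\leq e^{z_m/12}$, and so $\PP_P\{T\leq e^{-z_m/12}/4\}\leq1/4$. Thus $B_mR_{m,t}\geq e^{z_m/6}/16\geq2$ with probability at least $1/2$, which again suffices.

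Lemma~\ref{lem:sparse} therefore gives, for every $w$ and every integer $q\geq2$,
\[L_{n,\alpha}(P)\geq\frac{\sigma^2}{e^7q}\big[(1-e^{1-q})\E_P[w(X)]-\alpha\Gamma(w)\big].\]
If $e^{1-q}\leq\eps/2$, the supremum of the bracket over $w$ is at least $\Lambda_{n,(1+\eps)\alpha}/(1+\eps)$. If $e^{1-q}\leq\Lambda_{n,\alpha}/2$, it is at least $\Lambda_{n,\alpha}/2$, because $w\leq1$. Taking the least such $q$ in each case proves both lower bounds.

\subsection{Upper bound}
By \eqref{eq:range} it is enough to show $L_{n,\alpha}(P)\leq C(\Lambda_{n,\alpha}+n^{-1/2})$, and we may assume $n\geq6$. We will find a universal $C_*\geq1$ with the following property: for each $s>0$ there are $\alpha'\in[0,1]$ and a function $w$ with $\Gamma(w)\leq s$ such that
\begin{equation}\label{eq:lagrange}
L_{n,\alpha'}(P)/C_*+s\alpha'\leq\E_P[w(X)]+n^{-1/2}.
\end{equation}
Here $L_{n,\alpha'}$ is defined in the same way at the endpoints. This property suffices. By randomization, $\alpha'\mapsto L_{n,\alpha'}(P)$ is convex on $[0,1]$, and it vanishes at $1$. Since $L_{n,\alpha}(P)>0$, it has a negative subgradient at $\alpha$, which we write as $-C_*s$. Then
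\[L_{n,\alpha}(P)\leq L_{n,\alpha'}(P)+C_*s(\alpha'-\alpha)\leq C_*\big(\E_P[w(X)]-\alpha s+n^{-1/2}\big)\leq C_*(\Lambda_{n,\alpha}+n^{-1/2}).\]

\paragraph{Choosing the widths}
Fix $s$, and let $\phi_x(v)=(e^{np(x)v^2}-1)^2$. For $\nu\geq0$, let $w(x)$ be the largest $v\in[0,\min\{1,s\}]$ with $\nu v\phi_x(v)\leq sp(x)$. Write $\phi(x)=\phi_x(w(x))$. By dominated convergence, $\sum_xw^2\phi$ is finite and continuous in $\nu$, and tends to zero as $\nu\to\infty$.

Suppose this sum is at most $s^2$ at $\nu=0$. Then $w\equiv\min\{1,s\}$ has $\Gamma(w)\leq s$, and \eqref{eq:lagrange} follows by always returning $\emptyset$ (if $s\leq1$) or $[0,1]$ (if $s>1$). Otherwise, choose $\nu>0$ with $\sum_xw^2\phi=s^2$, so that $\Gamma(w)=s$.

Where $w<s$, set $\lambda=1$. Where $w=s$, set $\lambda=\nu\phi/p\leq1$ at atoms and $\lambda=0$ elsewhere. Let $\Acal=\{x:p(x)>0,\ w(x)<1\}$. Then
\begin{equation}\label{eq:foc}
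\nu w\phi\leq\lambda sp\ \text{ everywhere, with equality on }\Acal.
\end{equation}
Moreover, $w=1$ at every point outside $\Acal$ with $\lambda>0$. Put $\tau=\E_P[\lambda(X)w(X)]/s$ and $\gamma'=\E_P[1-\lambda(X)]$. Since $w=s$ wherever $\lambda<1$, we have $\tau+\gamma'=\E_P[w(X)]/s\leq1$. Multiplying \eqref{eq:foc} by $w/s^2$ and summing gives $\nu\leq\tau$.

On $\Acal$, put $z=npw^2$ and define weights $g\geq0$ by
\[g^2=\frac{\lambda e^{-2z}}{\tau n^2pw^2}=\frac\nu\tau\cdot\frac{w^3}s\Big(\frac{1-e^{-z}}z\Big)^2\leq\frac{w^3}s\leq1,\]
where the second expression comes from \eqref{eq:foc}. Set $g=0$ off $\Acal$. Multiplying the first expression by the bound $w^3/s$ gives
\begin{equation}\label{eq:g}
n^2\sum_xp^2g^4\leq\sum_x\frac{p\lambda w}{\tau s}\leq1.
\end{equation}

\paragraph{The algorithm}
Take three disjoint blocks of training data, each of size $n'=\lfloor n/3\rfloor\geq n/4$. On the first two, compute the statistics $\widehat S_1,\widehat S_2$ of Lemma~\ref{lem:U} for
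\[V=\tfrac13\Big(g(X)(Y-\mu_P(X))\,e_X,\ \ g(X)e_X-\sum_xg(x)p(x)e_x\Big),\]
which lies in the unit ball of $\ell^2(\Acal)\oplus\ell^2(\Acal)$. In the third block, let $N_x$ be the number of observations at $x\in\Acal$, and let $\bar Y_x$ be their mean response. If $z(x)\leq1$, set $H(x)=0$. Otherwise set $H(x)=|\bar Y_x-\mu_P(x)|+\sqrt{z(x)/N_x}$, or $H(x)=1$ if $N_x=0$.

Flag each of the $n+1$ points independently with probability $1-\lambda(X_i)$. At a flagged test point, apply the discard rule at level $\gamma'$. At an unflagged test point $x\notin\Acal$, return $[0,1]$. At an unflagged $x\in\Acal$, return the closed interval centered at $\mu_P(x)$ with radius
\[\max\big\{H(x),\ C_0\,w(x)(\widehat S_1\widehat S_2)^{1/2}\big\},\qquad C_0=68\cdot258.\]

\paragraph{Coverage}
Let $Q$ have point masses $p_Q$, and put $\delta=\mu_Q-\mu_P$. For $x\in\Acal$ we have $\PP_Q\{|\delta(x)|>H(x)\}\leq8e^{-2z(x)}$. This follows from Hoeffding's inequality if $z(x)>1$, and is trivial otherwise. Treating the cases $p_Q\geq p/2$ and $p_Q<p/2$ separately shows that
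\[p\,p_Q\,\delta^2\leq2\big[p_Q^2\delta^2+(p_Q-p)^2\big],\qquad\text{so}\qquad n^2\sum_xg^2p\,p_Q\,\delta^2\leq18n^2\|\E_QV\|^2\leq288S^2.\]
Here $S$ is the quantity in Lemma~\ref{lem:U} under $Q$, at sample size $n'$. By Markov's inequality and independence of the blocks, unflagged test points contribute miscoverage at most
\[\sum_{x\in\Acal}p_Q\lambda\cdot8e^{-2z}\,\frac{\delta^2}{C_0^2w^2}\,\big(\E_Q[1/\widehat S_1]\big)^2
\leq\frac{8\cdot288\,\tau}{C_0^2}\big(\E_Q[S/\widehat S_1]\big)^2\leq\frac\tau2.\]
By Lemma~\ref{lem:discard}, the algorithm is valid at level $\alpha'=\gamma'+\tau/2$.

\paragraph{Length}
Under $P$ we have $\E V=0$. The operator $9\Sigma$ is block diagonal, and each block is at most $\textnormal{diag}(pg^2)$ in the positive semidefinite order. By \eqref{eq:g}, $S\leq1$, so $\E_P(\widehat S_1\widehat S_2)^{1/2}\leq4$. If $z(x)>1$, then
\[\E_PH(x)\leq3\sqrt{z(x)}\,\E_P[(N_x+1)^{-1/2}]\leq3\sqrt{z(x)/(n'p(x))}\leq6w(x).\]
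Together with Lemma~\ref{lem:discard}, this bounds the expected length by $(12+8C_0)s\tau+n^{-1/2}$. With $C_*=2(12+8C_0)$, the left side of \eqref{eq:lagrange} is at most $s(\tau+\gamma')+n^{-1/2}$, as required.\qed

\section{Proof of Proposition~\ref{prop:critical}}

In this section constants may depend on $\alpha$, and we may take $n$ large. Write $M=\lceil n^{4/5}\rceil$, $p=(1-\alpha)/M$ and $v=n^{-1/5}(\log n)^{-1/6}$.

\paragraph{The value of $\Lambda_{n,\alpha}$}
If $w$ has average $\bar w$ on the atoms, then $\Gamma(w)\geq np\sqrt M\,\bar w^3$. So the objective is at most $\alpha\min\{1,\Gamma(w)\}-\alpha\Gamma(w)+Cn^{-1/5}\Gamma(w)^{1/3}$, which is $O(n^{-1/5})$ uniformly in $w$. Conversely, let $w=cn^{-1/5}$ on the atoms, for a small $c$, and $w=1$ elsewhere. Then $\Gamma(w)=1$, and the objective equals $(1-\alpha)cn^{-1/5}$.

\paragraph{Lower bound}
Let $q=\lceil\log n\rceil$, and refine the nonatomic cells so that $p_m\leq(n2^q)^{-2}$. We apply Lemma~\ref{lem:sparse} with $\sigma^2=1/4$ and $\rho=s=B_m=1$, taking $w_m=v$ on the atoms and $w_m=1$ on the other cells.

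On the nonatomic cells, $|D_m|\leq n2^qp_m\leq\sqrt{p_m}$. On the atoms, since $qv\leq1$, Lemma~\ref{lem:moment} gives $|D_m|\leq npv^2J(J-1)\leq1$ with $J\sim\textnormal{Binom}(q,v)$. Expanding in factorial moments gives $\E[J^2(J-1)^2]\leq7(qv)^2$. Thus
\[\sum_m\E D_m^2\leq1+7q^2n^2v^6/M\leq Cq.\]
We have $\E e^{D_m}\leq1+\E D_m^2$, and holding one coordinate fixed costs at most a factor $e$. So $\E_P[R_{m,t}^q]\leq e^{Cq}$. For a large constant $K$, it follows that $\E_P(R_{m,t}-K)_+\leq e^{Cq}K^{1-q}\leq1/n$. Lemma~\ref{lem:sparse} gives
\[L_{n,\alpha}(P)\geq\frac1{2K}\big[(1-1/n)(\alpha+(1-\alpha)v)-\alpha\big]\geq cv.\]

\paragraph{Upper bound}
Let $\ell$ be the largest odd integer at most $np/4$. If the count at some atom lies outside $[2\ell,2np]$, return $[0,1]$. Otherwise, replace each $Y_i$ by a $\textnormal{Bernoulli}(Y_i)$ draw. At each atom $x$, let $U_x=1$ if the majorities of the first $\ell$ and the next $\ell$ responses agree, and $U_x=-1$ if not. Put
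\[t=\sqrt{(\log n)/10},\qquad T=C_2\,v\prod_x\big(1+tU_x/\sqrt M\big),\]
with $C_2$ chosen below. Return $[0,1]$ with probability $\min\{1,T\}$, and also whenever $\sum_xU_x\geq\sqrt M\log n$. In the remaining cases, return $[\frac12-v,\frac12+v]$ at the atoms, and apply the discard rule at level $\alpha$ elsewhere, flagging the points that are not atoms of $P_X$.

Under $P$ the $U_x$ are independent fair signs, so $T$ has mean $C_2v$. The other two checks trigger with probability $O(1/n)$, by the Chernoff and Hoeffding bounds. With Lemma~\ref{lem:discard}, the expected length is $O(v)$.

It remains to check validity under an arbitrary $Q$. If $p_Q(x)>4p$ at one of the $M$ points, Chebyshev's inequality shows that the count check passes with probability at most $1/(np)\leq\alpha$. So assume $p_Q\leq4p$ at these points, and condition on features that pass the count check. The $U_x$ are then independent, and their law does not depend on the features. Their means are $m_x^2$, where $m_x$ is the mean of one majority coded as $\pm1$.

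As a function of $\delta=\mu_Q(x)-\frac12$, the mean $m_x$ is odd and increasing. Its derivative is $2\ell\binom{\ell-1}{(\ell-1)/2}(\frac14-\delta^2)^{(\ell-1)/2}$, which is at least $c\sqrt\ell$ for $|\delta|\leq1/(4\sqrt\ell)$. Since $\sqrt\ell\,v\to0$, it follows that $|\delta|>v$ implies $m_x^2\geq c\ell v^2$. Writing $\vartheta=M^{-1/2}\sum_xm_x^2$, the miscoverage on the $M$ points is therefore at most
\[\frac{4p\sqrt M\,\vartheta}{c\ell v^2}\leq C_1vt\vartheta\]
for a constant $C_1$. We take $C_2=2C_1/\alpha$.

If $\vartheta>2\log n$, then $\sum_xU_x<\sqrt M\log n$ has probability at most $(\log n)^{-2}\leq\alpha$ by Chebyshev's inequality, and we are done. Suppose instead that $\vartheta\leq2\log n$. Each factor of the product in $T$ has mean $1+tm_x^2/\sqrt M\geq1$ and variance at most $t^2/M$. Hence $\E T\geq C_2vt\vartheta$ and $\E T^2\leq e^{t^2}(\E T)^2$. By Cauchy--Schwarz, for large $n$,
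\[F:=\E\min\{1,T\}\geq\E\Big[\frac T{1+T}\Big]\geq\frac{(\E T)^2}{\E T+\E T^2}\geq\frac12\min\{C_2vt\vartheta,\ n^{-1/10}\}=\frac{C_1vt\vartheta}\alpha.\]
Given the features, the discard rule is independent of the randomization based on $T$. By Lemma~\ref{lem:discard}, the total miscoverage is at most $(1-F)\alpha+C_1vt\vartheta\leq\alpha$.\qed

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:moment}}
The sum $\sum_m|D_m|$ is at most $n2^q$, and $1+n^{-1}\sum_mD_m\geq0$. By Fubini's theorem and independence across cells,
\[\E_P[R^q]=\E\Big[\Big(1+\frac1n\sum_mD_m\Big)^n\Big]\leq\E\big[e^{\sum_mD_m}\big]=\prod_m\E[e^{D_m}].\]
Let $E_r$ denote the $r$th elementary symmetric polynomial. Because $\E_P[h|X]=0$,
\[D_m=n\sum_{r\geq2}E_r(\theta_m^1,\dots,\theta_m^q)\,\E_P[h^r\One{X\in\Xcal_m}].\]
This has mean zero if $\E\theta_m=0$. At nonnegative arguments with sum at most one, $\binom r2E_r\leq E_2E_{r-2}\leq E_2/(r-2)!$, and so $\sum_{r\geq2}E_r\leq2E_2$. Applying this to the numbers $|\theta_m^j|$, and using $|h|^r\leq h^2$, proves the last claim.

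\subsection{Proof of Lemma~\ref{lem:U}}
Let $\kappa(v,v')=\langle v,v'\rangle+\langle v,v'\rangle^2$ and $\kappa_1(v)=\E\kappa(v,V)=\langle v,\E V\rangle+\langle v,\Sigma v\rangle$. Since $\E\langle V_1,V_2\rangle^2=\|\Sigma\|_{\HS}^2$, we have $\E Z=(1-1/n)S^2$ and $\E\kappa(V_1,V_2)^2\leq4S^2/n^2$. Also,
\[\E\kappa_1(V)^2\leq2\|\Sigma\|_{\textnormal{op}}\big(\|\E V\|^2+\|\Sigma\|_{\HS}^2\big)\leq2S^3/n^3.\]
Counting pairs of terms in $Z$ that share one or two indices,
\[\Var(Z)\leq4n^3\,\E\kappa_1(V)^2+2n^2\,\E\kappa(V_1,V_2)^2\leq8S^3+8S^2.\]
Thus $\E Z^2\leq(S+2)^4$, which gives the first claim.

The second claim is immediate if $S\leq1$. If $S>1$, Chebyshev's inequality gives $\PP\{Z<S^2/4\}\leq256/S$. The ratio $S/\widehat S$ is at most $S$ on this event and at most $2$ off it, so its mean is at most $258$.

\subsection{Proof of Lemma~\ref{lem:discard}}
Let $\bar I$ be the mean of all $n+1$ flags. A flagged test point receives $\emptyset$ with probability $\min\{1,\gamma'/\bar I\}$, and $\E[I_{n+1}|\bar I]=\bar I$. The two probabilities in the lemma are therefore $\E\min\{\bar I,\gamma'\}$ and $\E(\bar I-\gamma')_+$. The bounds follow from $\Var(\bar I)\leq1/(4n)$ and the inequality $(y-a)_+\leq\min\{|y|,y^2/(4a)\}$, with $y=\bar I-\E I_1$ and $a=\gamma'-\E I_1$.

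\subsection{Proof of Lemma~\ref{lem:sparse}}
Fix a valid $\Ch$, and let $A_t$ be the event that $\mu_P(X_{n+1})+\sigma^2t\in\Ch(X_{n+1})$. The continuous part of the law of $\theta_m$ has density $B_m/(2\rho s)$ on $[-\rho w_m,\rho w_m]$. Averaging the miscoverage under $P_\theta$ over $\theta$ gives
\[2\rho s\alpha\geq\sum_m\int_{-\rho w_m}^{\rho w_m}\E_P\big[B_mR_{m,t}\,\mathbf 1_{A_t^c}\One{X_{n+1}\in\Xcal_m}\big]\,dt.\]
On the other hand,
\[\frac K{\sigma^2}\,\E_P[\Leb(\Ch(X_{n+1}))]\geq\sum_m\int_{-\rho w_m}^{\rho w_m}\E_P\big[K\,\mathbf 1_{A_t}\One{X_{n+1}\in\Xcal_m}\big]\,dt.\]
Since $R_{m,t}$ is independent of $X_{n+1}$, the two integrands sum to at least $p_m\E_P\min\{B_mR_{m,t},K\}\geq(1-\eps')p_m$. Adding the inequalities and rearranging completes the proof.

\end{document}
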